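\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\tl}{\widetilde}
\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Faces of tropical polytopes: spheres and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary slices of any full tropical polytope in $\TP^d$ form a poset homotopy equivalent to the $(d-1)$-sphere, and that every lift to the Puiseux series field is a cellular resolution of this poset. No genericity is assumed. For pure polytopes, Joswig's face lattice is a homotopy sphere as well. We also disprove the conjecture of Develin and Yu on the faces which they defined by means of lifts. It fails in dimension three, and every finite connected complex is homotopy equivalent to one of their facets.
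\end{abstract}

\maketitle

\section{Introduction}

In this paper we take up the question, raised by Joswig~\cite{Joswig} and pursued by Develin and Yu~\cite{DY}, of what the faces of a tropical polytope are and whether they make up a sphere. We find a sphere which is common to all lifts of the polytope, and we show that the cell decomposition conjectured in~\cite{DY} does not exist.

We use the operations $a\oplus b=\max(a,b)$ and $a\odot b=a+b$. \textit{Tropical projective space} is $\TP^d=\RR^{d+1}/\RR\one$, where $\one$ is the all-ones vector and $d\ge2$. Its coordinates are $x_0,\ldots,x_d$, and we identify it with $\RR^d$ by setting $x_0=0$. A \textit{tropical polytope} $P=\tconv(V)$ is the set of tropical linear combinations of a finite set $V$ of \textit{generators}. The unique smallest generating set consists of the \textit{vertices}. We call $P$ \textit{pure} if it is the closure of its interior.

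Following Joswig, a \textit{boundary slice}, or simply a \textit{slice}, is a set $V\cap\partial H$, where $H$ is a tropical halfspace containing $P$. The polytope is \textit{full} if it does not lie in the boundary of a halfspace. Every polytope with an interior point is full.

A tropical polytope is the image, under the degree map, of ordinary polytopes over the Puiseux series field, its \textit{lifts}. In general position all lifts have the same face lattice~\cite[Proposition 2.3]{DY}. Otherwise they can differ, and two definitions of a face have been proposed for this situation. Joswig intersects the maximal slices. Develin and Yu found that the resulting lattice need not be graded, and instead took the minimal sets which are unions of images of $k$-faces in every lift. Their Conjecture 4.7 predicts, among other things, that these sets are contractible and form a cell complex with the homology of a sphere.

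The closest later work is that of Loho and Smith~\cite{LSm}. They treat the monomial polyhedra $V+\RR^d_{\ge0}$, whose defining halfspaces all have one sign pattern, and prove that the facet complex of such a polyhedron is a homotopy sphere. Allamigeon and Katz~\cite{AK} proved a different conjecture from~\cite{DY}, concerning exterior descriptions. We know of no earlier sphere theorem for general tropical polytopes.

After some preparation in Section~\ref{Puiseux}, we prove our main result in Section~\ref{resols}. \textit{The nonempty slices of a full tropical polytope in $\TP^d$ form a poset homotopy equivalent to $S^{d-1}$. In every lift, the faces supported on any one slice form a contractible complex, and these complexes assemble to a homotopy equivalence between the poset and the boundary of the lift.} This gives a face complex of the correct length and homology. It also tells us, without reference to lifts, which sets are faces of some lift, which are faces of every lift, and when all lifts agree.

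In Section~\ref{faces} we compare the two definitions. Joswig's lattice turns out to be a homotopy sphere for every pure polytope. On the other hand, \textit{every finite connected simplicial complex is homotopy equivalent to a Develin--Yu facet of a pure tropical polytope}. The examples of Section~\ref{sec:ex} show that in $\TP^3$ parts (1), (4), (5) and (6) of their conjecture all fail, as does the joint assertion of parts (2) and (3). Thus our sphere theorem concerns homotopy type, and it cannot be upgraded to a cell structure on the vertices whose edges are common to all lifts. Section~\ref{sec:future} lists some open questions.

\section{Halfspaces and the Puiseux series field}\label{Puiseux}

The \textit{type} of a point $v$ at a point $x$ is the set of indices $j\in\{0,\ldots,d\}$ which maximize $v_j-x_j$. We use three facts from~\cite{DS}: a point $x$ lies in $\tconv(V)$ if and only if the types of the generators at $x$ cover $\{0,\ldots,d\}$; tropical polytopes are finite polyhedral complexes; and nonempty tropically convex sets are contractible.

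Let $K$ be the ordered field of Puiseux series in $t$ with real exponents, where $t$ is infinitely large and $\deg$ gives the leading exponent. A \textit{lift} of a point $v$ is a vector $\ol v\in K_{>0}^{d+1}$ of degree $v$. Lifting each generator gives a cone $\ol P$, which we regard as a polytope by cutting it with the hyperplane $\ol x_0=1$. We identify a face of $\ol P$ with the set of generators lying on it, and write $\cF(\ol P)$ for the poset of nonempty proper faces. By~\cite[Propositions 2.1, 2.5, 2.6]{DY}, the cone spanned by the lifts of $I\subset V$ has image $\tconv(I)$, the boundary of $\ol P$ maps onto $\partial P$, and the image of a $k$-face has dimension at most $k$.

It is convenient to put all halfspaces into one vector space. For $f\in\RR^{d+1}$ and $x\in\TP^d$ define
\[
\varphi_x(f)=\max_j f_je^{x_j}+\min_j f_je^{x_j}.
\]
This function is continuous, odd and positively homogeneous in $f$, and $s\mapsto\varphi_x(f+s\one)$ is an increasing bijection of $\RR$. If $f$ has entries of both signs, then $\varphi_x(f)\ge0$ defines the tropical halfspace
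\[
\max_{f_j>0}\,(\log f_j+x_j)\ \ge\ \max_{f_j<0}\,(\log|f_j|+x_j),
\]
whose boundary is given by $\varphi_x(f)=0$. Zero entries of $f$ are harmless, since making them slightly positive changes nothing on a given compact set. For any $f\ne0$, each of the conditions $\varphi_x(f)\ge0$, $\varphi_x(f)=0$ and $\varphi_x(f)>0$ defines a tropically convex set of points $x$. Moreover, if $\varphi_x(f)\ge0$ on a set, then $\varphi_x(f)>0$ on its interior.

The vectors $f$ are signed tropical vectors written multiplicatively. The three lemmas below are versions of known facts about signed tropical convexity~\cite{LV,LSk} and tropical separation~\cite{GS}; we prove them in the form we need. A linear form $\ol f$ on $K^{d+1}$ \textit{tropicalizes} to the vector with entries $f_j=\sign(\ol f_j)\,e^{\deg\ol f_j}$.

\begin{lem}\label{signs}
Let $\ol f\ne0$ tropicalize to $f$. If $\varphi_x(f)\neq0$, then $\ol f(\ol x)$ has the sign of $\varphi_x(f)$ for every lift $\ol x$ of $x$. If $\varphi_x(f)=0$, then $x$ has lifts on which $\ol f$ is positive, zero and negative.
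\end{lem}

\begin{proof}
Write $\ol f(\ol x)=A-B$, collecting the positive and the negative terms. The sign of $\varphi_x(f)$ is that of $\deg A-\deg B$. If these degrees agree, multiply the coordinates $\ol x_j$ with $f_j<0$ by $cA/B$, where $c=\frac12$, $1$ or $2$.
\end{proof}

In particular, $P$ is full if and only if all of its lifts are $d$-dimensional. Also, \textit{every lift of an interior point of $P$ is interior to $\ol P$}. Otherwise some $\ol f\ne0$ would be nonnegative on $\ol P$ and nonpositive at that lift, and its tropicalization would be nonnegative on $P$ without being positive on $\inter P$.

For disjoint nonempty finite sets $I,J\subset\TP^d$, consider the open sets
\begin{align*}
A(I,J)&=\{f:\ \varphi_v(f)<0\text{ for all }v\in I,\ \varphi_w(f)>0\text{ for all }w\in J\},\\
W(I,J)&=\{f:\ \varphi_v(f)<0\text{ for some }v\in I,\ \varphi_w(f)>0\text{ for all }w\in J\}.
\end{align*}

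\begin{lem}\label{sep}
The following are equivalent: \textup{(i)} $\tconv(I)\cap\tconv(J)=\emptyset$; \textup{(ii)} $A(I,J)\ne\emptyset$; \textup{(iii)} for all choices of lifts, the cones spanned by $I$ and $J$ meet only at the origin.
\end{lem}

\begin{proof}
Assume (i). Replace each point $v$ by the points $v+\varepsilon e_j$, $0\le j\le d$, whose hull contains $v$ in its interior. For small $\varepsilon$ the two enlarged hulls are still disjoint. Their lifts are therefore disjoint, and are separated by a linear form. Its tropicalization weakly separates the enlarged hulls, so it strictly separates $I$ from $J$. This gives (ii), and (ii) implies (iii) by Lemma~\ref{signs}.

Suppose (i) fails, say $y=\bigoplus_{v\in I}\lambda_v\odot v=\bigoplus_{v\in J}\lambda_v\odot v$. Take any lifts, and put $\ol y=\sum_It^{\lambda_v}\ol v$ and $\ol y'=\sum_Jt^{\lambda_v}\ol v$. For $v\in J$, multiply the $j$-th coordinate of $\ol v$ by $\ol y_j/\ol y'_j$, which has degree zero. Now both cones contain $\ol y$.
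\end{proof}

The next proof uses the homeomorphism $f\mapsto f^{[p]}=(\sign(f_j)|f_j|^p)_j$ of $\RR^{d+1}$. This way of approximating tropical convexity by ordinary convexity goes back to~\cite{BH}.

\begin{lem}\label{contract}
If $A(I,J)$ is nonempty, then $A(I,J)$ and $W(I,J)$ are contractible.
\end{lem}

\begin{proof}
The function $\psi(s)=\min(s,(d+1)s)$ is concave, so
\[
C_x^p=\Big\{g:\ \sum_j\psi(g_j)e^{px_j}>0\Big\}
\]
is convex. If $f^{[p]}\in C^p_x$, then the largest positive term $f_je^{x_j}$ exceeds every negative term in absolute value, so $\varphi_x(f)>0$. Conversely, consider a compact set on which $\varphi_x>0$. There, the negative terms are at most $\theta$ times the largest positive term in absolute value, for a fixed $\theta<1$. So $f^{[p]}\in C_x^p$ as soon as $(d+1)^2\theta^p<1$.

Fix $f^\circ\in A(I,J)$, and let $Z\subset W(I,J)$ be compact. Cover $Z$ by compact sets $Z_v\subset Z$, $v\in I$, with $\varphi_v<0$ on $Z_v$. For large $p$, the power map sends $Z_v\cup\{f^\circ\}$ into the convex set $(-C_v^p)\cap\bigcap_{w\in J}C_w^p$. The union of these convex sets is star-shaped, and its preimage lies in $W(I,J)$. So every compact subset of the open set $W(I,J)$ contracts inside it, and $W(I,J)$ is contractible. For $A(I,J)$, use the intersection of the convex sets in place of their union.
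\end{proof}

\section{Cellular resolutions of boundary slices}\label{resols}

In this section $V$ is any finite generating set of a full polytope $P\subset\TP^d$.

\begin{defn}
The \textit{slice poset} $\cS=\cS(V)$ consists of the nonempty slices, ordered by inclusion. A nonempty set $I\subsetneq V$ is a \textit{cap} if $A(I,V\setminus I)\neq\emptyset$.
\end{defn}

Every element of $\cS$ is a cap: if it is cut out by $f$, then $f-\eta\one$ separates it from the other generators for small $\eta>0$.

We write $|\mathcal P|$ for the order complex of a finite poset $\mathcal P$, and give $\mathcal P$ itself the topology whose open sets are the down-sets. We need two results of McCord~\cite[Theorems 2 and 6]{McC}. First, the map $\mu:|\mathcal P|\to\mathcal P$ sending the relative interior of a chain to its least element is a weak homotopy equivalence. Second, a continuous map to $\mathcal P$ is a weak homotopy equivalence if the preimage of every principal down-set is contractible.

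\begin{thm}\label{sphere}
Let $P=\tconv(V)\subset\TP^d$ be full.
\begin{enumerate}
\item The slice poset $\cS$ is homotopy equivalent to $S^{d-1}$.
\item For every cap $I$, the poset $\{J\in\cS:J\subset I\}$ is contractible.
\item The minimal elements of $\cS$ are the vertices of $P$.
\item If $V'\supset V$ also generates $P$, then $J\mapsto J\cap V$ is a homotopy equivalence $\cS(V')\to\cS(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y=\{f:\sum f_j=0\}$, and let $\pi:\RR^{d+1}\to Y$ be the projection along $\one$. For $f\in Y$ and a point $v$, let $s_v(f)$ be the unique solution of $\varphi_v(f+s\one)=0$. It is continuous and positively homogeneous in $f$. Define
\[
\iota(f)=\{v\in V:\ s_v(f)\text{ is maximal}\}.
\]
On the line $f+\RR\one$ there is exactly one vector which is nonnegative on $V$ and vanishes somewhere on $V$, namely $f+(\max_Vs_v(f))\one$. It vanishes precisely on $\iota(f)$. So $\iota$ maps $Y\setminus0$ onto $\cS$, and fullness says that $\iota(f)\ne V$ for $f\ne0$.

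For $\emptyset\ne I\subsetneq V$, the set
\[
U_I=\{f\in Y:\iota(f)\subset I\}=\Big\{f\in Y:\ \max_{v\notin I}s_v(f)<\max_{v\in I}s_v(f)\Big\}
\]
is open, so $\iota:Y\setminus0\to\cS$ is continuous. Furthermore,
\[
W_I:=W(I,V\setminus I)=\Big\{f+s\one:\ f\in Y,\ \max_{v\notin I}s_v(f)<s<\max_{v\in I}s_v(f)\Big\}
\]
is homeomorphic to $U_I\times\RR$. By Lemma~\ref{contract}, $U_I$ is contractible for every cap $I$, and in particular for every $I\in\cS$. By McCord's theorem, $\iota$ is a weak homotopy equivalence, and so is its restriction over any down-set of $\cS$. Since $Y\setminus0\simeq S^{d-1}$, this proves (1) and (2).

If $v$ is a vertex, then $\{v\}$ is a cap by Lemma~\ref{sep}, and so a slice by (2). Conversely, every nonempty slice contains a vertex, since otherwise all of $P$ would lie in the convex set $\{x:\varphi_x(f)>0\}$. This proves (3). Finally, the map in (4) commutes with the two maps $\iota$, both of which are weak equivalences.
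\end{proof}

For a lift $\ol P$ and $I\subset V$, let $\ol P_I$ be the subcomplex of the boundary complex $\partial\ol P$ formed by the faces contained in $I$. We realize these complexes as order complexes of subposets of $\cF(\ol P)$. The following theorem is modeled on the acyclicity of hull complexes in~\cite{BS} and~\cite[Theorem 3.2]{DY}, which concerns halfspaces of a single sign pattern.

\begin{thm}\label{resolution}
Let $\ol P$ be any lift of a full tropical polytope. Then $\ol P_I$ is contractible for every $I\in\cS$. There is a map $h:|\cS|\to\partial\ol P$, unique up to homotopy, which takes $|\cS_{\le I}|$ into $\ol P_I$ for every $I\in\cS$. It is a homotopy equivalence.
\end{thm}

\begin{proof}
We use the carrier lemma~\cite[Lemma 10.1]{Bj} in the following form. Suppose that weakly contractible subspaces $X_I$ of a space $X$ are given, increasing with $I\in\cS$. Then some map $|\cS|\to X$ takes each $|\cS_{\le I}|$ into $X_I$, and any two such maps are homotopic. We say that these maps are \textit{carried} by the $X_I$.

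Choose $\rho:|\cS|\to\RR^{d+1}\setminus\RR\one$ carried by the sets $W_I$. Both $\iota\pi\rho$ and $\mu$ are carried by the down-sets $\cS_{\le I}$, so they are homotopic. As $\iota$, $\pi$ and $\mu$ are weak equivalences, so is $\rho$.

Next we replace $\ol P$ by a real polytope. Fix positive integers $n$ and $T$, and choose integers $m_{vj}$ with $|nv_j-m_{vj}|<1$. Consider the statement that there exist $\tau>T$ and vectors $\tl v$, for $v\in V$, such that
\[
\tau^{m_{vj}-1}<\tl v_j<\tau^{m_{vj}+1}
\]
and such that their maximal minors have the same signs as those of the $\ol v$. This holds in the real closure of $K$, with $\tau=t^{1/n}$ and $\tl v=\ol v$. By Tarski's principle it holds in $\RR$. The real vectors $\tl v$ have the same oriented matroid as the $\ol v$. With $p=n\log\tau$ they satisfy $\tl v_j=e^{p(v_j+\varepsilon_{vj})}$, where $|\varepsilon_{vj}|<2/n$.

Now repeat the construction in the proof of Theorem~\ref{sphere}, with the linear functions $\langle f,\tl v\rangle$ in place of $\varphi_v(f)$. We obtain sets $\tl W_I$ and $\tl U_I$, and a continuous map $\tl\iota:Y\setminus0\to\cF(\ol P)$. If a hyperplane strictly separates $I$ from $V\setminus I$, then $\tl W_I$ is a union of convex sets with a common point, so it is contractible. Such separation depends only on the oriented matroid. It holds when $I$ is a face, and by Lemma~\ref{signs} it holds when $I\in\cS$. As before, we conclude that $\tl\iota$ is a weak equivalence, and that
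\[
\cF_I=\{G\in\cF(\ol P):G\subset I\}
\]
is weakly contractible for $I\in\cS$. Thus $\ol P_I=|\cF_I|$ is contractible, and the carrier lemma gives $h$.

It remains to show that $h$ is an equivalence. Take a compact set on which $\varphi_v>0$, with $\theta<1$ as in the proof of Lemma~\ref{contract}. On this set $\langle f^{[p]},\tl v\rangle>0$ provided that $(d+1)(\theta e^{4/n})^p<1$, and the analogous statement holds for $\varphi_v<0$. Choosing first $n$ and then $T$ large, we can therefore make the power map send each of the compact sets $\rho(|\cS_{\le I}|)\subset W_I$ into $\tl W_I$. The power map is a homeomorphism of $\RR^{d+1}\setminus\RR\one$. Hence
\[
x\longmapsto\tl\iota\big(\pi(\rho(x)^{[p]})\big)
\]
is a weak equivalence $|\cS|\to\cF(\ol P)$ carried by the $\cF_I$. The map $\mu h$ has the same carrier, so it is a weak equivalence too, and so is $h$.
\end{proof}

The proofs of Theorem~\ref{sphere}(1) and Theorem~\ref{resolution} also apply to unbounded tropical polyhedra, that is, to generators with some coordinates equal to $-\infty$. One simply takes the maximum and minimum in $\varphi_v$ over the finite coordinates of $v$.

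A grading by dimension can be recovered from homology, in the way that Betti numbers are read from the lcm-lattice in~\cite{GPW}.

\begin{cor}
Let $C_k=\bigoplus_{I\in\cS}\tl H_{k-1}(\cS_{<I};\QQ)$. Then $C_0$ has the vertices of $P$ as a basis, $C_k=0$ for $k\ge d$, and there are differentials making
\[
0\to C_{d-1}\to\cdots\to C_1\to C_0\to0
\]
a complex with the homology of $S^{d-1}$.
\end{cor}

\begin{proof}
The claim about $C_0$ is Theorem~\ref{sphere}(3). The down-set $\cS_{<I}$ is weakly equivalent to its preimage under $\iota$, which is a proper open cone in $Y\setminus0$. So it has no homology in degrees $d-1$ and higher. Now filter the chains of $|\cS|$ by the cardinality of their top elements. The homology of the associated graded complex is $\bigoplus C_k$. Over a field, we may cancel the acyclic summands of the graded pieces, and this leaves a complex on $\bigoplus C_k$ with the homology of $|\cS|$.
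\end{proof}

The slice poset also controls the family of lifts. Part (2) below identifies the analogue for tropical polytopes of the Scarf complex~\cite{BPS}; compare~\cite[Proposition 3.3]{DY}.

\begin{thm}\label{family}
Let $P$ be full, and let $\emptyset\neq I\subsetneq V$.
\begin{enumerate}
\item $I$ is a face of some lift if and only if it is contained in a slice.
\item $I$ is a face of every lift if and only if all of its nonempty subsets are slices.
\item All lifts have the same faces if and only if $\cS$ is closed under taking nonempty subsets. In that case $\cS$ is their common face poset.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A form defining a face tropicalizes to a vector whose slice contains that face. Conversely, suppose the slice of $f$ contains $I$, and fix $\ol f$ tropicalizing to $f$. By Lemma~\ref{signs} we can lift the generators one at a time so that $\ol f$ is zero on $I$ and positive on the rest.

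(2) Suppose all nonempty subsets $J\subset I$ are slices. We show by induction on $|J|$ that they are faces of any given lift. If $J$ were the first failure, then $\ol P_J$ would be the boundary of a simplex (empty if $|J|=1$), contradicting Theorem~\ref{resolution}.

Conversely, let $I$ be a face of every lift. Then $I$ is linearly independent in every lift. Indeed, suppose $\ol v$ occurs in a linear dependence on $I$. Replace it by $\ol v+t^{-M}\ol w$, with $w\in V\setminus I$ and $M$ large. In the new lift $\ol w$ is in the span of $I$, so $I$ is not a face, a contradiction. Hence every nonempty $J\subset I$ is a face of every lift, and so is a cap by Lemma~\ref{sep}. The same induction, now using Theorem~\ref{sphere}(2), shows that $J$ is a slice.

Part (3) follows from (1) and (2).
\end{proof}

In particular, for a polytope with at least $d+1$ vertices in general position, $\cS$ is the usual face poset of its lifts.

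\section{Faces of tropical polytopes}\label{faces}

\subsection{Joswig's faces}

Let $V$ be the vertex set. Joswig's facets are the hulls of the maximal slices, and his proper faces are the hulls of the nonempty intersections of maximal slices~\cite{Joswig}.

\begin{thm}
Suppose $P\subset\TP^d$ has an interior point. Then the simplicial complex
\[
\Delta=\{I\subset V:\ \tconv(I)\subset\partial P\}
\]
is homotopy equivalent to $S^{d-1}$. If $P$ is pure, then the poset of Joswig's proper faces is homotopy equivalent to $S^{d-1}$ as well.
\end{thm}

\begin{proof}
Translations commute with tropical combinations, so $\inter P$ is tropically convex. Choose a finite set $V'\subset\inter P$ which meets $\tconv(I)$ for every $I\subset V$ not in $\Delta$. By Lemma~\ref{sep}, a nonempty set $I$ is in $\Delta$ if and only if $A(I,V')\ne\emptyset$. Thus $\Delta$ is the nerve of the open cover of $W(V,V')$ by the sets $A(\{v\},V')$. The nonempty intersections in this cover are contractible by Lemma~\ref{contract}, so the nerve theorem gives
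\[
\Delta\simeq W(V,V')=\Big\{f+s\one:\ f\in Y,\ \max_{x\in V'}s_x(f)<s<\max_{v\in V}s_v(f)\Big\}.
\]
A nonzero vector which is nonnegative on $P$ is positive on $V'$. So the interval for $s$ is nonempty exactly when $f\ne0$, and $\Delta\simeq Y\setminus0$.

Every slice belongs to $\Delta$. Conversely, suppose $P$ is pure and $\emptyset\ne I\in\Delta$. Take an increasing sequence of finite sets $V'_n\subset\inter P$ whose union is dense in $P$, and unit vectors $f_n\in A(I,V'_n)$. A limit point of the $f_n$ is nonnegative on $P$ and nonpositive on $I$, so its slice contains $I$. Hence the maximal simplices of $\Delta$ are the maximal slices. Sending a simplex to the intersection of the maximal simplices containing it is a closure operator, and so is a homotopy equivalence onto Joswig's poset.
\end{proof}

\subsection{The faces of Develin and Yu}

A \textit{$k$-fatom} of a lift is a $k$-dimensional image of one of its $k$-faces. Call a nonempty subset of $\partial P$ \textit{$k$-stable} if, for each lift, it is a union of $k$-fatoms of that lift. A \textit{$k$-face} in the sense of~\cite[Definition 4.5]{DY} is a minimal $k$-stable set, and a \textit{facet} is a $(d-1)$-face. Unless another generating set is named, the lifts are lifts of the vertices.

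The \textit{intersection} of two faces is formed in a lift~\cite[Definition 4.6]{DY}. For each of the two, take the union of the faces of the lift which have its dimension and map into it; then intersect these unions and apply the degree map. A subset of $P$ is \textit{extreme} if its complement in $P$ is tropically convex. Conjecture 4.7 of~\cite{DY} makes six predictions:
\begin{enumerate}
\item faces are extreme;
\item the boundary of a $k$-face consists of $(k-1)$-faces, so that the faces form a cell complex;
\item this complex has the homology of a sphere;
\item intersections of faces are well defined, and are contractible unions of faces;
\item faces are contractible;
\item faces do not depend on the generating set.
\end{enumerate}

\begin{thm}\label{universal}
Let $X$ be a connected simplicial complex with $m\ge2$ vertices. There is a pure tropical polytope in $\TP^{m+1}$, homeomorphic to a ball, which has a facet homotopy equivalent to $X$.
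\end{thm}

The mechanism comes from the example called ``the model'' in~\cite{DY}, where overlapping slices are forced into one facet. We control the overlaps by carving orthants out of a monomial polyhedron. Below, $x\le y$ and $x<y$ are meant in every coordinate of $\RR^d$.

Let $\Gamma\subset\RR^d$ be finite, and let $Q=\Gamma+\RR^d_{\ge0}$. Choose finitely many \textit{corners} $a^\sigma\in Q$ such that $a^\sigma_k\neq g_k$ for all $\sigma$, $k$ and $g\in\Gamma$. Let $N$ exceed all coordinates of these points. The \textit{carved polytope} is
\[
P=\{x\in Q:\ x\le N\one,\ \text{and $x<a^\sigma$ for no $\sigma$}\}.
\]
This is a finite union of boxes $[v,N\one]$, where $v<N\one$ runs over the minimal points of $P$. The boxes share an interior point, so $P$ is pure and is a ball. It is tropically convex, because a tropical combination of its points dominates one of them and is at most $N\one$. The box $[v,N\one]$ is the hull of $v$ and the $d$ points obtained by raising one coordinate of $v$ to $N$. So $P$ is a tropical polytope. Its minimal points are vertices, and every other vertex has a coordinate equal to $N$.

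Let $V$ be any finite generating set of $P$, and put
\[
F_\sigma=\{x\in P:x\le a^\sigma\},\qquad V_\sigma=V\cap F_\sigma,\qquad F=\bigcup_\sigma F_\sigma.
\]
The set $F_\sigma$ is the intersection of $P$ with the boundary of the halfspace $\max_k(x_k-a^\sigma_k)\ge0$. So it is tropically convex, and $V_\sigma$ is a slice.

Call a point $x\in P$ with $x<N\one$ \textit{sheltered} if the following holds for every $k$ and all small $\eta>0$: on resetting the $k$-th coordinate of $x-\eta\one$ to $N$, we obtain a point of $P$.

\begin{lem}\label{shelter}
Let $G$ be a facet of a lift of a carved polytope, whose image contains a sheltered point $x$. Then the inner normal of $G$ is positive in coordinates $1,\ldots,d$. Moreover, there is a point $a$ with $x\le a\le N\one$ such that the image of $G$ lies in $\{z:z\le a\}$, and no $z\in P$ satisfies $z<a$.
\end{lem}

\begin{proof}
Let $f$ be the tropicalized normal. It is nonnegative on $P$ and vanishes on the image of $G$. Scale it so that $\max_j|f_j|e^{x_j}=1$. Some term $f_je^{x_j}$ equals $-1$. If $j\ge1$, then $f$ would be negative at $x+\eta e_j\in P$. So $f_0=-1$.

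At the $k$-th point in the definition of ``sheltered'', all terms other than those indexed by $0$ and $k$ have absolute value less than $1$. Hence $f_ke^N\ge1$. Put $a_k=-\log f_k$. Then $\varphi_z(f)=\max_ke^{z_k-a_k}-1$, and the claims follow.
\end{proof}

\begin{prop}\label{merge}
Join $\sigma$ to $\tau$ whenever $\tconv(V_\sigma\cap V_\tau)$ has dimension $d-1$. If this graph is connected, then $F$ is a facet of the carved polytope with respect to the generating set $V$.
\end{prop}

\begin{proof}
Let $D=\bigcup_\sigma\{x:x\le a^\sigma\}$, so that $F=Q\cap\partial D$. The set $F^\circ=F\cap\inter Q$ is open in the hypersurface $\partial D$. A point of $F\setminus F^\circ$ shares one coordinate with a point of $\Gamma$ and a different coordinate with a corner. So $F\setminus F^\circ$ has dimension at most $d-2$. Also, $F^\circ$ is dense in $F$: if $g\le x\le a^\sigma$ with $g\in\Gamma$, we can slightly increase every coordinate in which $x_k=g_k$, since $g_k\ne a^\sigma_k$.

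\textit{The set $F$ is stable.} Fix a lift. Each $x\in F^\circ$ is sheltered and lies in the image of some facet $G$. Take $a$ as in Lemma~\ref{shelter}. For small $\eta>0$ the point $a-\eta\one$ is in $Q$ but not in $P$, so it lies strictly below a corner. Therefore
\begin{equation}\label{below}
x\le a\le a^\sigma\quad\text{and}\quad G\subset V_\sigma\qquad\text{for some }\sigma.
\end{equation}
Facets whose images have dimension less than $d-1$ cover only a nowhere dense part of $F^\circ$. So the $(d-1)$-fatoms meeting $F^\circ$ are finitely many closed subsets of $F$ with dense union, and their union is $F$. This also shows that $F=\bigcup_\sigma\tconv(V_\sigma)$.

\textit{Distinct facets $G,G'$ of one lift cannot have images which share a $(d-1)$-dimensional piece of $F$.} Such a piece would contain an open part of a hyperplane $x_k=\text{const}$, lying in $F^\circ$. By Lemma~\ref{shelter}, both normals have positive $k$-th coordinate, so both facets are on the lower envelope of the lift in direction $k$. Forget coordinate $k$. The projected images have a common interior point. By the remark after Lemma~\ref{signs}, any lift of that point is interior to the projections of both $G$ and $G'$. Distinct lower facets have projections with disjoint interiors, so $G=G'$.

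\textit{A stable set $\Phi$ which meets $F$ in dimension $d-1$ contains $F$.} It meets some $\tconv(V_\sigma)$ in dimension $d-1$. By Theorem~\ref{family}(1), some lift has $V_\sigma$ as a face, and this face must be a facet. In that lift, $\Phi$ contains the image of a facet which overlaps $\tconv(V_\sigma)$ in dimension $d-1$. By the previous step this facet is $V_\sigma$. Hence $\tconv(V_\sigma)\subset\Phi$. It follows that $\Phi$ meets $\tconv(V_\tau)$ in dimension $d-1$ for every neighbor $\tau$ of $\sigma$, and by connectivity $F\subset\Phi$.

Every $(d-1)$-stable set has dimension $d-1$, so $F$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Let $C=\{\one,2e_1,\ldots,2e_m\}\subset\RR^m$. These points are pairwise incomparable, and their tropical hull contains the cube $[1,2]^m$. Let $X$ have vertex set $\{1,\ldots,m\}$, and let $\sigma$ range over its maximal simplices. In $\RR^m\times\RR$, take $N=8$ and
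\[
\Gamma=\{(4e_i+c,\,0):\ 1\le i\le m,\ c\in C\},\qquad a^\sigma=\Big(3\cdot\one+4\sum_{i\in\sigma}e_i,\ 1\Big).
\]
Note that $(4e_i+c,0)\le a^\sigma$ if and only if $i\in\sigma$.

The points $(4e_i+c,1)$ are minimal in the carved polytope. Indeed, the points of $\Gamma$ are pairwise incomparable, so a smaller point of $Q$ has the form $(4e_i+c,s)$ with $s<1$. Such a point is strictly below $a^\sigma$ for any $\sigma$ containing $i$. Thus the points $(4e_i+c,1)$ are vertices.

If $i\in\sigma\cap\tau$, then $V_\sigma\cap V_\tau$ contains these vertices for all $c\in C$, and their hull has dimension $m=d-1$. Since $X$ is connected, $F$ is a facet by Proposition~\ref{merge}.

The coordinatewise minimum of any set of corners has last coordinate $1$, so it is in $P$ as soon as it is in $Q$. Consequently, some of the sets $F_\sigma$ have a common point if and only if the corresponding simplices have a common vertex. The $F_\sigma$ are compact polyhedral sets, and their nonempty intersections are tropically convex, hence contractible. By the nerve theorem~\cite[Theorem 10.6]{Bj}, $F$ and $X$ are homotopy equivalent to the same nerve.
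\end{proof}

One could also read the definition in~\cite{DY} as allowing images of $k$-faces which have dimension less than $k$. This does not rescue the conjecture. The proof of Proposition~\ref{merge} shows that $F$ is then still the only possible facet containing a $(d-1)$-dimensional piece of $F$. Edges never drop dimension, so Example~\ref{seven} below is unaffected.

\section{Examples}\label{sec:ex}

We now refute the conjecture in $\TP^3$, which is the setting of the experiments that suggested it.

\begin{ex}\label{seven}
Let $P$ be the hull of $u=(3,3,3)$ and the cyclic shifts of $A=(4,0,2)$ and $B=(4,1,1)$. Then $u$ is a vertex which lies in no $1$-face. So the faces do not form a cell complex with the homology of a sphere.
\end{ex}

\textit{Discussion:} The seven points are pairwise incomparable, so all of them are vertices. The point $\frac72\one$ is interior. Here are their types at $q=(4,\frac52,\frac52)$ and $r=(4,\frac32,\frac32)$.
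\[
\begin{array}{c|ccccccc}
&u&A&B&(2,4,0)&(1,4,1)&(0,2,4)&(1,1,4)\\\hline
q&23&01&01&2&2&3&3\\
r&23&3&01&2&2&3&3
\end{array}
\]
Among the tropical segments joining two vertices, $q$ lies only on $uA$ and $uB$, and $r$ lies only on $uB$. The table also shows that $q$ is in the hull of $V\setminus\{u,A\}$ and in the hull of $V\setminus\{u,B\}$. By Lemma~\ref{sep}, there is a lift in which $uA$ is not an edge, and a lift in which $uB$ is not an edge.

Suppose a $1$-stable set $\Phi$ contains $u$. Since $u$ is a vertex, $\Phi$ contains a segment ending at $u$. By symmetry we may assume that it is $uA$ or $uB$, so $q\in\Phi$. In a lift without the edge $uA$, the point $q$ can only be covered by $uB$. So $\Phi$ contains $uB$, and hence $r$. But in a lift without the edge $uB$, no edge covers $r$. This is a contradiction.

A cell complex whose $0$-cells and $1$-cells are the $0$-faces and $1$-faces of $P$ therefore has a disconnected $1$-skeleton, and its zeroth homology has rank at least two. So (2) and (3) cannot both hold. Since $\Phi$ was not assumed minimal, the same objection applies to any definition in which an edge must be a union of images of edges in every lift. \qed

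\begin{ex}
Let $P$ be the carved polytope with $N=6$, where $\Gamma$ consists of the permutations of $(4,1,1)$ and $(4,2,0)$, and the corners are the permutations of $(3,5,5)$. Then $P$ has a noncontractible facet, and two facets whose intersection is a circle. So \textup{(4)} and \textup{(5)} fail.
\end{ex}

\textit{Discussion:} The points $(5,1,1)$, $(5,2,0)$ and $(5,0,2)$ are minimal in $P$. They lie below both $(5,3,5)$ and $(5,5,3)$, and their hull contains a square. By symmetry and Proposition~\ref{merge}, $F$ is a facet. The three sets $F_\sigma$ meet in pairs, but they have no common point because $(3,3,3)\notin Q$. So $F\simeq S^1$.

The part of $P$ below $(4,4,4)$ is the union $T$ of the three upper squares of the cube $[3,4]^3$. It is the hull of the three permutations of $(4,3,3)$, which are the only vertices it contains. Every point of $T$ is sheltered.

Let $G$ be a facet of a lift whose image meets $T$, and take $a\ge(3,3,3)$ as in Lemma~\ref{shelter}. If $a>(3,3,3)$, the three vertices of $T$ force $a\le(4,4,4)$, so $G$ is the triangle on these vertices. Otherwise we may assume $a_3=3$. Then $(5,1,1)$ and $(1,5,1)$ force $a\le(5,5,3)$, so $G$ maps into $F$.

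The boundary point $(4,4,4)$ is not in $F$. Hence the triangle is a facet of every lift, and its three neighbors map into $F$. It follows that $T$ is a facet of $P$, and that its intersection with $F$ is the image of the boundary of the triangle. This image is a hexagon of edges of the cube. \qed

\begin{ex}
Let $P$ be the carved polytope with $N=3$ and $\Gamma=\{0\}$, whose corners are the permutations of $(1,2,2)$. Then \textup{(1)} and \textup{(6)} fail for $P$. In fact, no connected extreme subset of dimension at most one joins the vertex $u=(1,1,1)$ to another vertex.
\end{ex}

\textit{Discussion:} The minimal points are $u$, $2e_1$, $2e_2$ and $2e_3$. The points $(2,y,z)$ with $1<y<2$ and $0<z<1$ are in $F^\circ$, and the only corner above them is $(2,2,1)$. By~\eqref{below}, the triangle $\{u,2e_1,2e_2\}$ is a facet of every lift, and its image contains all these points. So this image $T$ is a facet of $P$.

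Now add the permutations of $(2,1,0)$ to the generators. The points $(2,0,0)$, $(2,1,0)$ and $(2,0,1)$ lie below two corners, and their hull is a square. By symmetry and Proposition~\ref{merge}, $F$ is a facet for the new generating set. Since $T\subsetneq F$, the set $T$ is no longer a facet. This refutes (6).

Next let $E\subset P$ be extreme of dimension at most one, and let $x\in E$ with $x<N\one$. For some index $j$, the set $E$ contains every $y\in P$ whose type at $x$ includes $j$. Otherwise $x$ would be in the hull of $P\setminus E$. For $j\ge1$, these points $y$ include $x+\delta$ whenever $0\le\delta\le\delta_j\one$ and $\delta_j$ is small, and this is a three-dimensional set. So $j=0$, which means that $E$ contains every point of $P$ below $x$.

Let $O=\{x:x<(2,2,2)\}$, so that $P\cap O=[1,2)^3$. By the previous paragraph, $E\cap O$ is contained in the three segments $u+[0,1)e_k$. Their far endpoints are not in $E$, because each has a square of $P$ below it. So $E\cap O$ is both open and closed in $E$. The only vertex in $O$ is $u$, which proves the last claim of the example.

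Finally, return to the vertex set as generating set. The pair $\{u,2e_1\}$ is an edge of every lift, and its image contains no other vertex, so this image is a $1$-face. It is not extreme, which refutes (1). More generally, no definition of faces can supply $u$ with a one-dimensional extreme edge. \qed

\section{Further questions}\label{sec:future}

The sphere theorem for slices needs only fullness, while our theorem on Joswig's lattice uses purity.

\begin{qn}
Is Joswig's poset of proper faces a homotopy sphere for every tropical polytope with an interior point?
\end{qn}

Theorem~\ref{universal} spends one dimension on each vertex of $X$. It would be good to know what happens in a fixed dimension. Is every compact connected polyhedron in $\RR^{d-1}$ homotopy equivalent to a Develin--Yu facet in $\TP^d$?

The groups $\tl H_{k-1}(\cS_{<I})$ provide face numbers for every full tropical polytope. They satisfy the Euler relation, and in general position they are the ordinary face numbers of a lift. Do they satisfy an upper bound theorem? For which polytopes are they the face numbers of some lift?

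\end{document}
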